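# Persistence of higher and analytic regularity for viscous density patches, with or without vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the inhomogeneous incompressible Navier–Stokes flow preserves Sobolev and Hölder regularity of every order, $C^\infty$ regularity, Gevrey regularity and analyticity of a density interface. The density jump is arbitrary, and one side may be vacuum. The result is local along trajectories and holds for strong solutions in any dimension. In the plane it holds globally for large data. For a patch surrounded by vacuum, the bounds are uniform in time.

## 1. Introduction

Consider
$$\partial_t\rho+u\cdot\nabla\rho=0,\qquad \rho\dot u-\Delta u+\nabla\pi=0,\qquad \operatorname{div}u=0, \tag{1}$$
where $\dot u=\partial_tu+u\cdot\nabla u$, with data $(\rho_0,u_0)$. Let $\psi$ be the flow of $u$. Lions [L, p. 34] asked whether the regularity of a smooth domain $D$ is preserved when $\rho_0=\mathbf 1_D$.

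### Known results

*Without vacuum.* Liao and Zhang [LZ1] proved that planar $W^{k+2,p}$ patches persist, for $k\ge1$, $2<p<4$ and a small density jump. Such a patch is bounded by a regular level set of a $W^{k+2,p}(\mathbb R^2)$ function, that is, by a $W^{k+2-1/p,p}$ curve. In [LZ2] they allowed any two positive densities. Hölder results are due to Danchin and X. Zhang [DZ] ($C^{1,\alpha}$) and to Gancedo and García-Juárez [GG] ($C^{1,\alpha}$, $W^{2,\infty}$, $C^{2,\alpha}$). Liao and Liu [LL] treated small data in dimension three.

*With vacuum.* Danchin and Mucha [DM2] proved persistence of $C^{1,\alpha}$ regularity in bounded domains and on the torus; see also [GGL]. Prange and Tan [PT] and Hao, Shao, Wei and Zhang [HSWZ] did so in the plane. Škondrić and Violini [SV] treated Lipschitz, $C^1$ and $C^{1,\alpha}$ patches with critical velocities and found a limiting shape. Violini [V] treated $L^2$ velocities. Fan, Lü and Wang [FLW] obtained exponential decay in the whole plane and uniform $C^{1,\alpha}$ bounds.

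To my knowledge, no result with vacuum gives even bounded curvature. I also know of no Gevrey, analytic or local persistence result, even for positive densities.

### New results

**Theorem 1.** Let $D\subset\mathbb R^2$ be a bounded domain and let $\rho_0=\rho_1\mathbf 1_D+\rho_2\mathbf 1_{D^c}$, with $\rho_1,\rho_2\ge0$ not both zero. Let $u_0\in H^1(\mathbb R^2)$ be divergence free. Suppose that one row of the table holds, where $m\ge1$ is an integer, $2<p<\infty$, $0<\alpha<1$ and $\sigma>0$.

| $\partial D$ | $u_0$ near $\partial D$, up to the boundary, on each side where $\rho_0>0$ |
|---|---|
| $W^{m+2-1/p,p}$ | $W^{m+\sigma,p}$ |
| $C^{m+1,\alpha}$ | $W^{m+\sigma,\,2/(1-\alpha)}$, for example $H^s$ with $s>m+\alpha$ |
| $C^\infty$ | $C^\infty$ |
| Gevrey of order $\kappa>1$ | Gevrey of order $\kappa$ |
| analytic | analytic |

Then, for the unique global solution of [HSWZ], the boundary of $\psi(t,D)$ stays in the same class for all $t\ge0$.

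If $\rho_2=0$ and $\int_Du_0=0$ (a Galilean normalization), the bounds are uniform in time, and the boundary converges exponentially fast in that class.

This follows from a local theorem. Let $2\le d<p<\infty$. Write $B_R$ for the ball of radius $R$ about $0$, $B=B_1$, $y=(y',y_d)$, and $\partial'$ for derivatives in $y'$.

**Definition.** Let $0<T\le\infty$. A solution is *$p$-admissible at $x_0$ on $(0,T)$* if there is a ball $O\ni x_0$ with the following properties. The flow is defined on $O$ for $t<T$, and (1) holds along these trajectories. The function $v=\partial_t\psi=u\circ\psi$ satisfies $\rho_0v(0)=\rho_0u_0$. Finally, for every $r>1$ close to $1$ there is $\gamma>0$ such that
$$e^{\gamma t}v\in L^r(0,T;W^{2,p}(O))\cap H^{1/2,r}(0,T;W^{1,p}(O)),\qquad e^{\gamma t}\rho_0\partial_tv\in L^r(0,T;L^p(O)). \tag{2}$$

The weight matters only if $T=\infty$. No smoothness of the interface is involved in this definition.

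Suppose that $\Phi$ is a $C^1$ diffeomorphism defined near $\bar B$, with $\Phi(0)=x_0$, $\det\nabla\Phi>0$ and
$$\rho_0\circ\Phi=\varrho:=\rho_+\mathbf 1_{\{y_d>0\}}+\rho_-\mathbf 1_{\{y_d<0\}},\qquad \rho_+>0,\quad\rho_-\ge0 .$$
Put $U_0=u_0\circ\Phi$ and $X(t,y)=\psi(t,\Phi(y))$. Let $\|\cdot\|_\sigma$ be the sum of the $W^{\sigma,p}$ norms on those half-balls where $\varrho>0$. For some $\sigma>0$, consider the hypotheses:

- **(S)** $\Phi\in W^{m+2,p}$, and $\|\partial'^\beta U_0\|_\sigma<\infty$ for $|\beta|\le m$, where $m\ge1$.
- **(H)** $\Phi\in C^{m+1,\alpha}$ with $0<\alpha\le1-d/p$, and $m,U_0$ are as in (S).
- **(G)** $\Phi$ is Gevrey of order $\kappa\ge1$, and $\|\partial'^\beta U_0\|_\sigma\le C^{|\beta|+1}|\beta|!^\kappa$ for all $\beta$.

**Theorem 2.** Let the solution be $p$-admissible at $x_0$ on $(0,T)$. There is $\delta>0$ such that, uniformly in $0\le t<T$:

- under (S), $\partial'^\beta X(t)$ is bounded in $W^{2,p}(B_\delta)$ for $|\beta|\le m$;
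- under (H), $\partial'^\beta X(t)$ is bounded in $C^{1,\alpha}(B_\delta)$ for $|\beta|\le m$;
- under (G), $\|\partial'^\beta X(t)\|_{W^{2,p}(B_\delta)}\le C^{|\beta|+1}|\beta|!^\kappa$ for all $\beta$.

If $T=\infty$, then $X(t)$ has a limit $X_\infty$, and the same bounds hold for $e^{\gamma t}(X(t)-X_\infty)$ with some $\gamma>0$.

Since $\det\nabla X=\det\nabla\Phi$, the map $y'\mapsto X(t,y',0)$ is a regular parametrization of the interface. The interface is therefore of class $W^{m+2-1/p,p}$, $C^{m+1,\alpha}$ or Gevrey $\kappa$, respectively. Nothing is assumed about $\rho_0$ away from $x_0$. Thus corners, cusps or junctions elsewhere do not destroy the regularity of a smooth arc.

**Theorem 3.** Let $d=2$. The global solution is $p$-admissible at every point, for every $T<\infty$, in each of these cases:

(a) $0\le\rho_0\in L^\infty$, $\rho_0\not\equiv0$ and $u_0\in H^1$ (the solution of [HSWZ]);

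(b) $0<c\le\rho_0\in L^\infty$ and $u_0\in H^s$ with $s>1-2/p$ (the solution of [PZZ]);

(c) the setting of [LZ1].

In case (a), $T=\infty$ is allowed if $\rho_0$ has compact support and $\int\rho_0u_0=0$.

**Comparison with [LZ1].** There $\partial D=\{f_0=0\}$ and $X_0=\nabla^\perp f_0$. The hypotheses give $(X_0\cdot\nabla)^\ell u_0\in W^{1-\varepsilon,p}$ for $\ell\le k$, with $0<\varepsilon<1$ [LZ1, §7]. Use $f_0$ as the coordinate $y_2$. Then $\partial_{y_1}^\ell$ is a combination of the operators $(X_0\cdot\nabla)^j$, $j\le\ell$, with $C^1$ coefficients. So (S) holds with $m=k$, and the persistence statement of [LZ1] is a special case of Theorems 2 and 3.

**Some regularity of $u_0$ is necessary.** For $\rho_\pm=1$, take $u=(0,w(t,x_1))$ with $w$ a solution of the heat equation. The line $x_2=0$ becomes the graph of $h=\int_0^tw$, and $h''=w(t)-w(0)$. This graph is smooth or analytic only if $w(0)$ is. I do not claim that the finite-order hypotheses on $u_0$ are optimal.

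**Method.** We shift the Lagrangian labels along the interface and study the dependence on the shift. This is Angenent's parameter trick [A], with the truncated shifts of [EPS]. The use of relabelling goes back to [EM], and [DM1] develops the Lagrangian approach to (1). The shifted solution differs from the original one by a compactly supported function, so a local a priori estimate suffices. The main new ingredient is an $L^p$ estimate for a flat interface that allows vacuum.

## 2. Tools

Fix $1<r<2$. Let $\mathbb F=\mathbb R^d$ if $\rho_->0$, and $\mathbb F=\{y_d>0\}$ otherwise. Fix $\chi\in C_c^\infty(B_{1/2})$ equal to $1$ near $\bar B_{1/4}$.

**Half derivatives in time.** For a UMD space $Y$ and an interval $I=(t_0,t_1)$, put
$$\|v\|_{\mathcal H(I;Y)}=\|\mathbf 1_Iv\|_{H^{1/2,r}(\mathbb R;Y)}.$$
Since $1/2<1/r$, indicators of intervals are uniformly bounded multipliers of $H^{1/2,r}(\mathbb R;Y)$ [MV]. Hence $\mathcal H(I;Y)$ is the usual restriction space. The following facts hold with constants independent of $I$.

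**(T1)** Restriction to subintervals is bounded, and the norm is subadditive in $I$. For fixed $v$, it tends to $0$ as $|I|\to0$ or $t_0\to\infty$, by density of test functions.

**(T2)** For operator-valued $b$,
$$\|bv\|_{\mathcal H}\le C(\|b(t_0)\|+\|b'\|_{L^1(I)})\|v\|_{\mathcal H}.$$
To see this, write $b=b(t_0)+\int_Ib'(\tau)\mathbf 1_{(\tau,t_1)}\,d\tau$.

**(T3)** If $v$ is extended by zero, then $\|v\|_{\mathcal H(I)}\simeq\|v\|_{L^r(I)}+\|\partial_t^{1/2}v\|_{L^r(I)}$. Here $\partial_t^{1/2}$ has symbol $(i\tau)^{1/2}$. Indeed, $1+\partial_t^{1/2}:H^{1/2,r}\to L^r$ is a causal isomorphism with causal inverse.

We also use the mixed derivative embedding [PS, Ch. 4]:
$$W^{1,r}(L^p)\cap L^r(W^{2,p})\subset H^{1/2,r}(W^{1,p}). \tag{3}$$

**Poincaré and Bogovskiĭ operators.** Choose $\theta\in C_c^\infty(B\cap\{y_d<-1/2\})$ with integral $1$, and set
$$\mathcal Rf(y)=\int\theta(x)\int_0^1(y-x)\cdot f(x+\tau(y-x))\,d\tau\,dx.$$
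By [CM], $\mathcal R$ maps $L^\ell(B)$ to $W^{1,\ell}(B)$ and $W^{-1,\ell}(B)$ to $L^\ell(B)$ for $1<\ell<\infty$. Also $\mathcal R\nabla q=q-\int\theta q$. The formula shows that if $f$ vanishes outside $\mathbb F$, so does $\mathcal Rf$.

The operator $\mathcal B=-\mathcal R^*$ maps $L^p(B)$ to $W_0^{1,p}(B)$, and $\operatorname{div}\mathcal Bg=g$ if $\int g=0$. Moreover,
$$\|\mathcal Bg\|_{L^p(\mathbb F)}\le C\|g\|_{W^{-1,p}(\mathbb F)}\qquad\text{if }\operatorname{supp}g\subset\bar B_{1/4}. \tag{4}$$
Indeed, if $f\in L^{p'}$ vanishes outside $\mathbb F$, then $\langle\mathcal Bg,f\rangle=-\langle g,\chi\mathcal Rf\rangle$ and $\chi\mathcal Rf\in W_0^{1,p'}(\mathbb F)$.

**Shen's theorem** ([Sh]; vector-valued form in [T]). Let $S$ be a linear operator of norm at most $N$ on Hilbert-space-valued $L^2(\mathbb R^d)$. Suppose that
$$\sup_{B(x,R/2)}|Sh|^2\le NR^{-d}\int_{B(x,R)}|Sh|^2$$
whenever $h$ vanishes on $B(x,2R)$. Then $S$ is bounded on $L^p$, $2<p<\infty$, with a bound depending only on $d,p,N$.

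**Weis's theorem** [W]. If $Y$ is UMD and the families $\{M(\tau)\}$ and $\{\tau M'(\tau)\}$, $\tau\neq0$, are R-bounded on $Y$, then $M$ is a Fourier multiplier on $L^r(\mathbb R;Y)$.

## 3. A flat interface

For $\lambda\neq0$ with $|\arg\lambda|<3\pi/4$, put
$$\mathfrak a_\lambda(v,\phi)=\int\lambda\varrho\,v\cdot\bar\phi+\nabla v:\nabla\bar\phi,\qquad E(v)=(|\lambda|\varrho|v|^2+|\nabla v|^2)^{1/2}.$$

**Lemma 4.** Let $v\in H^1(B(x,R))$ be divergence free. Suppose that $\mathfrak a_\lambda(v,\phi)=0$ for all divergence-free $\phi\in H^1$ with compact support in this ball. Then
$$\sup_{B(x,R/2)}E(v)^2\le CR^{-d}\int_{B(x,R)}E(v)^2,$$
with $C$ independent of $\lambda,x,R$.

*Proof.* Let $Q_\ell=(-\ell,\ell)^d$. By covering and scaling, we may assume that $v$ is a solution on $Q_4$, that $\|E(v)\|_{L^2(Q_4)}=1$, and that $\varrho$ equals $\rho_+$ or $\rho_-$ on each half of $Q_4$. We must bound $E(v)$ on $Q_1$.

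Suppose first that $|\lambda|\le1$ or that $\varrho=0$ on $Q_4$. Let $v_*$ be the mean of $v$. Poincaré's inequality gives $\|v-v_*\|_{H^1}\le C$ and $|\lambda\varrho v|\le C(1+|v-v_*|)$. Iterating the interior estimates for the stationary Stokes system bounds $v-v_*$ in $W^{1,\infty}(Q_1)$. Also $|\lambda\varrho|^{1/2}|v_*|\le C$. This settles the first case.

In the remaining case $\|v\|_{L^2(Q_4)}\le C$. As for elliptic laminates [CKV], we estimate tangential derivatives first. Mollification in $x'$ preserves the equation, so we may assume that they exist.

*Tangential derivatives.* Let $i<d$ and let $\eta$ be the square of a cutoff function. The field
$$\phi=\partial_i(\eta^2v)-\operatorname{div}(\eta^2v)\,e_i$$
is divergence free, and $E(\phi-\eta^2\partial_iv)\le C\eta(E(v)+|v|)$. The identity $\mathfrak a_\lambda(\partial_iv,\phi)=0$ therefore gives
$$\|\eta E(\partial_iv)\|_{L^2}\le C\|E(v)+|v|\|_{L^2(\operatorname{supp}\eta)}.$$
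Put $\mu=(\lambda\varrho)^{1/2}$ and $\nu=1+|\mu|$. These are constant on each half, and $\operatorname{Re}\mu\ge c|\mu|$. Iterate the last estimate and apply Sobolev's inequality in $x'$. For each $x'\in(-1,1)^{d-1}$ we get
$$\|\nu\,\partial'^\beta v(x',\cdot)\|_{L^2(-2,2)}+\|\partial_d\partial'^\beta v(x',\cdot)\|_{L^2(-2,2)}\le C_\beta. \tag{5}$$
Hence all $\partial'^\beta v$ are bounded. Since $\partial_dv_d=-\operatorname{div}'v'$, (5) also bounds $\partial_dv_d$ and $\nu v_d$. It remains to bound $\mu v_i$ and $\partial_dv_i$ for $i<d$.

*Reduction to an ODE.* The field $h=\mu^2v-\Delta v$ is a gradient, so
$$\partial_dh_i=\partial_ih_d=\partial_i(\mu^2v_d-\Delta'v_d+\partial_d\operatorname{div}'v').$$
By (5), $\|\nu^{-1}\partial_dh_i\|_{L^2(-2,2)}\le C$. Also by (5), the integral of $h_i$ against a fixed bump function in either half-interval is $O(\nu)$. Hence $|h_i|\le C\nu$. The function $\varphi=v_i(x',\cdot)$ is therefore $C^1$ and satisfies
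$$\mu^2\varphi-\varphi''=k,\qquad |k|\le C\nu .$$

*The ODE.* Let $\mu_\pm$ be the two values of $\mu$. On $(0,2)$, the function $\omega=\mu_+\varphi+\varphi'$ solves $\omega'=\mu_+\omega-k$. By (5), it is $O(1)$ at some point of $(3/2,2)$. Integrate backwards from that point, using $\int_0^2e^{-s\operatorname{Re}\mu}ds\le C/\nu$. This gives $|\mu_+\varphi+\varphi'|\le C$ on $[0,1]$. Symmetrically, $|\mu_-\varphi-\varphi'|\le C$ on $[-1,0]$.

Add these bounds at $0$. Since $|\mu_++\mu_-|=|\mu_+|+|\mu_-|$, we obtain $|\mu_\pm\varphi(0)|\le C$. Integrating $\varphi'+\mu_+\varphi=\omega$ forwards from $0$ now bounds $\mu_+\varphi$, and hence $\varphi'$, on $[0,1]$. The other side is the same. ∎

**Proposition 5.** Let $W,q,f,G$ be supported in a fixed ball. Assume $\nabla W,G\in\mathcal H(I;L^p)$ and $f,q,\varrho\partial_tW\in L^r(I;L^p)$. If
$$\varrho\partial_tW-\Delta W+\nabla q=\varrho f+\operatorname{div}G,\qquad\operatorname{div}W=0,\qquad\varrho W(t_0)=0,$$
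then, with $C$ independent of $I$,
$$\|(\varrho\partial_tW,\partial_t^{1/2}\nabla W)\|_{L^r(I;L^p)}\le C\big(\|f\|_{L^r(I;L^p)}+\|G\|_{\mathcal H(I;L^p)}\big).$$

*Proof.* Let $\mathcal V$ be the Hilbert space of divergence-free $v\in H^1_{\rm loc}(\mathbb R^d)$ with $\sqrt\varrho\,v,\nabla v\in L^2$. For $h=(h_1,h_2)\in L^2$, the Lax–Milgram lemma gives a unique $v\in\mathcal V$ with
$$\mathfrak a_\lambda(v,\phi)=\int(\lambda\varrho)^{1/2}h_1\cdot\bar\phi+h_2:\nabla\bar\phi\qquad(\phi\in\mathcal V).$$
The operators $S_\lambda h=((\lambda\varrho)^{1/2}v,\nabla v)$ are holomorphic in $\lambda$ and uniformly bounded on $L^2$.

By Lemma 4, Shen's theorem applies to $\operatorname{diag}(S_{\lambda_1},\dots,S_{\lambda_n})$, uniformly in $n$ and in the $\lambda_j$. The resulting square function estimate says that $\{S_\lambda\}$ is R-bounded on $L^p$. By Cauchy's formula, so is $\{\lambda\partial_\lambda S_\lambda:\operatorname{Re}\lambda\ge0\}$. By Weis's theorem, the symbol $S_{i\tau}$ defines a bounded operator $\mathcal S$ on $L^r(\mathbb R;L^p)$. The symbol is bounded and holomorphic in the right half-plane. Hence $\mathcal S$ is causal and acts as $S_\lambda$ on Laplace transforms.

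If $t_1<\infty$, reflect $W,q,G$ evenly across $t_1$, and take as force on the reflected interval the reflection of $f-2\mathbf 1_{\mathbb F}\partial_tW$. Extend everything by zero. The equation now holds for all $t$, and the Laplace transform gives
$$(\sqrt\varrho\,\partial_tW,\ \partial_t^{1/2}\nabla W)=\mathcal S(\sqrt\varrho f,\ -\partial_t^{1/2}G).$$
Causality and (T3) finish the proof. ∎

## 4. The Lagrangian operator

In cases (S) and (G), let $\mathcal A=W^{1,p}(B)$ and $\alpha=1-d/p$. In case (H), let $\mathcal A=C^\alpha(\bar B)$. In each case $\mathcal A$ is an algebra and $W^{1,p}\subset\mathcal A\subset C^\alpha$. Put $\mathcal A^1=\{\xi\in\mathcal A:\nabla\xi\in\mathcal A\}$.

Let $I\subset(0,\infty)$. A subscript $\gamma$ means that the norm is applied to $e^{\gamma t}$ times the function. In the following spaces all functions are supported in $\bar B_{1/2}$:
$$\begin{aligned}
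\mathsf G&=L^r_\gamma(I;\mathcal A)\cap\mathcal H_\gamma(I;L^p),\\
\mathsf Q&=\{q\in L^r_\gamma(I;W^{1,p}):q=0\text{ outside }\mathbb F\},\\
\mathsf U&=\{w:\nabla w\in\mathsf G,\ \partial_tw\in L^r_\gamma(I;L^p(\mathbb F))\},\\
\mathsf E&=\mathsf U\times(\mathsf G+\mathsf Q),\\
\mathsf Y&=\{(\varrho f+\operatorname{div}G,\ g):f\in L^r_\gamma(I;L^p),\ G,g\in\mathsf G,\ \partial_tg\in L^r_\gamma(I;W^{-1,p}(\mathbb F))\}.
\end{aligned}$$
They carry the natural norms, with an infimum over decompositions where needed.

For $\gamma>0$, coefficients will lie in the Banach algebra $\mathsf M$ of functions on $I\times B$ with norm
$$\|c\|_{\mathsf M}=\sup_I\|c\|_{\mathcal A}+\|\partial_tc\|_{L^r_\gamma(I;\mathcal A)}.$$
Note that $L^r_\gamma(I)\subset L^1(I)$, uniformly in $I$.

For a triple $c=(J,a,A)$ in which the rows of the matrix $A$ are divergence free, define
$$\mathcal L[c](w,q)=\big(\varrho J\partial_tw-\operatorname{div}(\nabla w\,a-qA),\ A:\nabla w\big).$$
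For a matrix $F$ with $\det F>0$, let
$$c(F)=(J,\ J^{-1}A^TA,\ A),\qquad J=\det F,\quad A=JF^{-T}.$$
If $F$ is a gradient, then $\operatorname{div}A=0$ by Piola's identity. In any Lagrangian chart $X$ with density $\varrho$, system (1) reads
$$\mathcal L[c(\nabla X)](\partial_tX,\pi\circ X)=0. \tag{6}$$

**Lemma 6.** For fixed $\gamma>0$, with $C$ independent of $I$,
$$\|\mathcal L[c](w,q)\|_{\mathsf Y}\le C\|c\|_{\mathsf M}\|(w,q)\|_{\mathsf E}+C\|\partial_tc\|_{L^r_\gamma(I;L^\infty)}\|w(t_0)\|_{L^p(\mathbb F)}.$$

*Proof.* By (T2), $\mathsf M$ multiplies $\mathsf G$. Write $q=q_1+q_2\in\mathsf G+\mathsf Q$. Then $\operatorname{div}(qA)=\operatorname{div}(q_1A)+A\nabla q_2$. The last term vanishes outside $\mathbb F$, so it has the form $\varrho f$. This handles the first component.

For the second, $g=A:\nabla w\in\mathsf G$, and in $\mathbb F$ we have
$$\partial_tg=\operatorname{div}(A^T\partial_tw+(\partial_tA^T)w).$$
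Finally, $\sup_I\|w\|_{L^p(\mathbb F)}\le\|w(t_0)\|_{L^p(\mathbb F)}+C\|w\|_{\mathsf U}$. ∎

**Proposition 7.** Let $\mathcal K$ be a compact set of matrices with positive determinant. There are $C_0,\gamma_0>0$ such that, for all $M\in\mathcal K$, all $0\le\gamma\le\gamma_0$ and all $I$,
$$\|(w,q)\|_{\mathsf E}\le C_0\|\mathcal L[c(M)](w,q)\|_{\mathsf Y}$$
whenever $(w,q)\in\mathsf E$ is supported in $\bar B_{1/4}$ and $w(t_0)=0$ in $\mathbb F$.

*Proof.* First let $\gamma=0$. Write $c(M)=(J,a,A)$ and $\mathcal L[c(M)](w,q)=(\varrho f+\operatorname{div}G,g)$, with $f,G,g,\partial_tg$ of norm at most $1$.

*Time regularity.* The function $g=\operatorname{div}(A^Tw)$ has mean zero. Put $V=A^{-T}\mathcal Bg$. Then $\nabla V$ is bounded in $\mathcal H(I;L^p)$. By (4), $\varrho\partial_tV$ is bounded in $L^r(I;L^p)$ and $\varrho V(t_0)=0$. The field $W=w-V$ satisfies
$$\mathcal L[c(M)](W,q)=\big(\varrho(f-J\partial_tV)+\operatorname{div}(G+\nabla V\,a),\ 0\big).$$
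The change of variables $x=My$, followed by a rotation, turns this into the system of Proposition 5. Hence $\varrho\partial_tw$ and $\partial_t^{1/2}\nabla w$ are bounded in $L^r(I;L^p)$.

*Space regularity.* At each time, $(w,q)$ is a compactly supported solution of the constant-coefficient Stokes system
$$-\operatorname{div}(\nabla w\,a)+A\nabla q=h+\operatorname{div}G,\qquad A:\nabla w=g,$$
where $h=\varrho(f-J\partial_tw)$. The Calderón–Zygmund and Schauder estimates give
$$\|(\nabla w,q)\|_{\mathcal A}\le C(\|h\|_{L^p}+\|(G,g)\|_{\mathcal A}).$$
With (T3), this bounds $w$ in $\mathsf U$ and $q$ in $L^r(I;\mathcal A)$.

*Pressure.* Since $\theta q=0$, we have $q=\chi\mathcal R\nabla q=q_1+q_2$, where
$$q_1=\chi\mathcal R\big(A^{-1}\operatorname{div}(G+\nabla w\,a)\big),\qquad q_2=\chi\mathcal R(A^{-1}h).$$
Here $q_2$ is bounded in $\mathsf Q$ and $q_1$ in $\mathcal H(I;L^p)$. Also $q_1=q-q_2$ is bounded in $L^r(I;\mathcal A)$. This proves the estimate for $\gamma=0$.

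For small $\gamma>0$, apply it to $e^{\gamma t}(w,q)$ and absorb the extra term $\gamma\varrho Je^{\gamma t}w$ by Poincaré's inequality. ∎

## 5. Linearization at an admissible solution

Assume the hypotheses of Theorem 2. After dilating the chart, $\Phi(\bar B)\subset O$. We may take $\sigma<1/p$. Fix $r$ so close to $1$ that (2) holds and $2-2/r<\sigma$.

Put $F=\nabla X$, $U=\partial_tX$ and $P=\pi\circ X$, normalized by $\int\theta P=0$. By (2), $X$ is bounded in $W^{2,p}(B)$. Since $\det F=\det\nabla\Phi$, the matrices $F(t,0)$ lie in a compact set $\mathcal K$ as in Proposition 7. Fix $0<\gamma\le\min(\gamma_0,1/2)$ for which (2) holds; (T2) allows $\gamma$ to be decreased.

We claim that on $(0,T)$, even with $\mathcal A=W^{1,p}$,
$$F\in\mathsf M,\qquad(\bar U,\bar P):=(\chi U,\chi P)\in\mathsf E. \tag{7}$$
Only the pressure needs comment. With $c(F)=(J,a,A)$, equation (6) gives
$$P=\mathcal R\big(A^{-1}\operatorname{div}(\nabla U\,a)\big)-\mathcal R(\varrho JA^{-1}\partial_tU).$$
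Since $p>d$, functions in $W^{1,p}$ multiply $W^{-1,p}$. By (T2), the argument of the first $\mathcal R$ lies in $L^r_\gamma(L^p)\cap\mathcal H_\gamma(W^{-1,p})$. After multiplication by $\chi$, the first term is thus in $\mathsf G$, and the second is in $\mathsf Q$.

For $R<1/8$, let $\mathsf Z$ be the space of $z=(\xi_0,w,q)\in\mathcal A^1\times\mathsf E(0,T)$ supported in $\bar B_R$. Write $\xi(t)=\xi_0+\int_0^tw$. Let $\mathsf T$ be the space of traces $w(0)|_{\mathbb F}$ of such $w$, with the quotient norm. Define
$$\mathcal N(z)=\Big(\mathcal L[c(F+\nabla\xi)](\bar U+w,\bar P+q),\ \xi_0,\ w(0)|_{\mathbb F}\Big)\in\mathsf Y\times\mathcal A^1\times\mathsf T.$$
Inversion is analytic in the algebra $\mathsf M$, so Lemma 6 shows that $\mathcal N$ is real analytic near $0$.

**Proposition 8.** If $R$ is small enough, then $\|z\|_{\mathsf Z}\le C\|D\mathcal N(0)z\|$ for all $z\in\mathsf Z$.

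*Proof.* The first component of $D\mathcal N(0)z$ is
$$\Lambda z=\mathcal L[c(F)](w,q)+\mathcal L[c'](\bar U,\bar P),\qquad c'=Dc(F)\nabla\xi.$$
Let $\epsilon>0$. By (T1), we can split $(0,T)$ into finitely many intervals $I_j=(t_j,t_{j+1})$, the last possibly infinite, such that
$$\|(\bar U,\bar P)\|_{\mathsf E(I_j)}+\|\partial_tF\|_{L^r_\gamma(I_j;\mathcal A)}\le\epsilon.$$
Then choose $R$ so that, for all $j$,
$$\|\nabla^2X(t_j)\|_{L^p(B_{2R})}+R^\alpha\|\bar U(t_j)\|_{L^p(\mathbb F)}\le\epsilon.$$

*Step 1: zero data at $t_j$.* Suppose that $\xi(t_j)=0$ and that $w(t_j)=0$ in $\mathbb F$. In this step all norms are taken on $I_j$, and constants do not depend on $\epsilon,R,j$. Put $M=F(t_j,0)$ and
$$\tilde X(t,y)=My+X(t,y)-X(t_j,y)+\chi\Big(\frac y{4R}\Big)\big(X(t_j,y)-X(t_j,0)-My\big).$$
Then $\nabla\tilde X=F$ near $\bar B_R$. Morrey's inequality gives $\|\nabla\tilde X-M\|_{\mathsf M}\le C\epsilon$. By Lemma 6,
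$$\|\mathcal L[c(F)](w,q)-\mathcal L[c(M)](w,q)\|_{\mathsf Y}\le C\epsilon\|(w,q)\|_{\mathsf E}.$$

Next, $\|c'\|_{\mathsf M}\le C\|w\|_{\mathsf U}$ because $\xi(t_j)=0$. Since $c'$ is supported in $\bar B_R$, we also have $\|\partial_tc'\|_{L^r_\gamma(L^\infty)}\le CR^\alpha\|w\|_{\mathsf U}$. By Lemma 6 again,
$$\|\mathcal L[c'](\bar U,\bar P)\|_{\mathsf Y}\le C\epsilon\|w\|_{\mathsf U}.$$
Fix $\epsilon$ small. Proposition 7 then yields
$$\|(w,q)\|_{\mathsf E(I_j)}\le2C_0\|\Lambda z\|_{\mathsf Y(I_j)}. \tag{8}$$

*Step 2: general data.* Apply (8) to $z-(\xi_0,\tilde w,0)$, with $\tilde w$ chosen as follows. For $j=0$, it is an extension of $w(0)|_{\mathbb F}$ of almost minimal norm. For $j\ge1$, it equals $w$ on $(0,t_j)$ and is continued by even reflection and a cutoff in time. We obtain
$$\|(w,q)\|_{\mathsf E(I_j)}\le C_j\big(\|D\mathcal N(0)z\|+\|w\|_{\mathsf U(0,t_j)}\big),$$
where the last term is absent for $j=0$. Induction on $j$ and (T1) finish the proof. ∎

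## 6. Proof of Theorem 2

The next lemma replaces the implicit function theorem. It does not require surjectivity.

**Lemma 9.** Let $\mathcal N$ be a real analytic map from an open subset of a Banach space to a Banach space, whose derivative is bounded below at each point. Let $z$ be a continuous map from an open subset of $\mathbb R^n$ into the domain of $\mathcal N$. If $b=\mathcal N\circ z$ is locally $C^{m-1,1}$, or Gevrey of order $\kappa\ge1$, then so is $z$.

*Proof.* Locally $\|z_1-z_2\|\le C\|\mathcal N(z_1)-\mathcal N(z_2)\|$, which settles $m=1$. If $m\ge2$, then $z$ is locally Lipschitz, so
$$D\mathcal N(z(s))\,\frac{z(s+\tau e_i)-z(s)}\tau=\frac{b(s+\tau e_i)-b(s)}\tau+O(\tau).$$
By the lower bound, the difference quotients of $z$ are Cauchy. Their limit satisfies $D\mathcal N(z)\partial_iz=\partial_ib$, and the lower bound shows that it is continuous.

The map $(z,h)\mapsto(\mathcal N(z),D\mathcal N(z)h)$ is analytic. Its derivative is triangular and hence bounded below. Apply the case $m-1$ to this map and to $(z,\partial_iz)$. This proves the first assertion by induction.

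In the Gevrey case, $z$ is therefore smooth. For a unit vector $e$, put $z_k=\|\partial_e^kz(s)\|/k!^\kappa$. Faà di Bruno's formula and the inequality $k_1!\cdots k_j!\le k!$ give
$$z_k\le K\Big(L^k+\sum_{j\ge2}L^j\sum_{\substack{k_1+\dots+k_j=k\\k_i\ge1}}z_{k_1}\cdots z_{k_j}\Big),$$
with $K,L$ independent of $e$ and locally independent of $s$. The sums $\Sigma_N=\sum_{k=1}^Nz_k\tau^k$ thus satisfy
$$\Sigma_N\le K\sum_{k\ge1}(L\tau)^k+K\sum_{j\ge2}(L\Sigma_{N-1})^j.$$
For a small fixed $\tau>0$, induction gives $\Sigma_N\le3KL\tau$. Hence $z_k\le C\tau^{-k}$. Polarization gives the bounds for mixed derivatives. ∎

Fix $R$ as in Proposition 8. The lower bound on $D\mathcal N$ persists near $0$. Choose $\zeta\in C_c^\infty(B_{R/2};[0,1])$ equal to $1$ on $B_{R/4}$. For small $s\in\mathbb R^{d-1}$, the map
$$\Theta_s(y)=y+\zeta(y)(s,0)$$
is a diffeomorphism of $B$ that preserves $\varrho$. Define
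$$z(s)=(\Phi\circ\Theta_s-\Phi,\ U\circ\Theta_s-U,\ P\circ\Theta_s-P).$$
The corresponding displacement is $\xi_s=X\circ\Theta_s-X$.

Composition with $\Theta_s$ is uniformly bounded and strongly continuous in $s$ on $L^p$, $W^{1,p}$ and $W^{2,p}$. It also preserves $\mathbb F$. So (7) shows that $s\mapsto z(s)\in\mathsf Z$ is continuous, with $z(0)=0$. We now examine the components of $\mathcal N(z(s))$.

*The first component is constant.* On $B_{1/4}$ it vanishes, by (6) for the Lagrangian chart $X\circ\Theta_s$. Outside $\bar B_R$ it does not depend on $s$.

*The other two components are regular.* For any $f$,
$$\partial_s^\beta(f\circ\Theta_s)=\zeta^{|\beta|}(\partial'^\beta f)\circ\Theta_s,$$
and $\|\zeta^k\|_{C^2}\le Ck^2$ for $k\geq1$. Since $\sigma<1/p$, extension by zero from a half-ball is bounded on $W^{\sigma,p}$. Hence the maps
$$s\mapsto\Phi\circ\Theta_s-\Phi\in\mathcal A^1,\qquad s\mapsto\mathbf 1_{\mathbb F}(U_0\circ\Theta_s-U_0)\in W^{\sigma,p}(\mathbb R^d)$$
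are $C^{m-1,1}$ under (S) or (H), and Gevrey of order $\kappa$ under (G).

It remains to pass from $W^{\sigma,p}$ to $\mathsf T$. If $f\in W^{\sigma,p}$ is supported in $\bar B_{R/2}$, put $w=\chi(y/2R)\,e^{t(\Delta-1)}f$. Since $2-2/r<\sigma$, the function $e^{\gamma t}w$ lies in $W^{1,r}(L^p)\cap L^r(W^{2,p})$. By (3), $\|f|_{\mathbb F}\|_{\mathsf T}\le C\|f\|_{W^{\sigma,p}}$.

Lemma 9 now shows that $s\mapsto z(s)$ is $C^{m-1,1}$, respectively Gevrey, near $0$. The linear maps $z\mapsto\xi(t)\in\mathcal A^1$ are bounded uniformly in $t$, and
$$\xi_s(t,y)=X(t,y'+s,y_d)-X(t,y)\qquad(y\in B_{R/4}).$$
Differentiate at $s=0$, using difference quotients for the derivative of order $m$. This gives the stated bounds with $\delta=R/4$. The case $\beta=0$ follows from (2).

If $T=\infty$, apply the same argument to the uniformly bounded maps $z\mapsto e^{\gamma t}\int_t^\infty w\in\mathcal A^1$. ∎

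## 7. Proofs of Theorems 3 and 1

**Lemma 10.** Let $d=2$, or let $d=3$ and $p<6$. Consider a solution with bounded density on $(0,T)\times\Omega$, $T<\infty$, such that
$$u\in L^\infty(H^1(\Omega)),\qquad\rho\dot u\in L^2(L^2(\Omega)),\qquad\sqrt t\,\dot u\in L^2(H^1(\Omega)). \tag{9}$$
Then it is $p$-admissible at every point whose trajectory stays in a compact subset of $\Omega$.

*Proof.* On compact subsets of $\Omega$, the Hölder and Sobolev inequalities give, for some $\vartheta_1\in(0,1)$,
$$\|\rho\dot u\|_{L^p}\le C\|\rho\dot u\|_{L^2}^{\vartheta_1}\|\dot u\|_{H^1}^{1-\vartheta_1}. \tag{10}$$
So $\rho\dot u\in L^r(L^p_{\rm loc})$ when $1/r>1-\vartheta_1/2$. The interior Stokes estimate gives $u\in L^r(W^{2,p}_{\rm loc})$. By Gronwall's lemma, on a small ball $O$ the flow is bi-Lipschitz and bounded in $W^{2,p}$. Consequently,
$$v\in L^\infty(H^1)\cap L^r(W^{2,p}),\qquad\rho_0\partial_tv\in L^r(L^p),\qquad\sqrt t\,\partial_tv\in L^2(H^1).$$

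Put $\delta_hv=v(\cdot+h)-v$. Splitting the time integral at $t=h$ gives
$$\|\delta_hv\|_{L^r(0,T-h;H^1)}\le Ch^{1/r}+h\|\partial_tv\|_{L^r(h,T;H^1)}\le Ch^{1/r}.$$
Let $\vartheta_2=(1+d/2-d/p)^{-1}$, which exceeds $1/2$. The Gagliardo–Nirenberg inequality yields
$$\|\delta_hv\|_{L^r(0,T-h;W^{1,p})}\le Ch^{\vartheta_2/r}\|v\|_{L^r(W^{2,p})}^{1-\vartheta_2}. \tag{11}$$
For $r<2\vartheta_2$, this gives $v\in B^{\vartheta_2/r}_{r,\infty}(0,T;W^{1,p})\subset H^{1/2,r}(0,T;W^{1,p})$. ∎

**Proof of Theorem 3.**

*(a)* By [HSWZ, Theorem 1.1], the solution satisfies $\nabla u\in L^1(0,T;L^\infty)$ for $T<\infty$, and
$$\sqrt\rho\,u,\ \nabla u\in L^\infty(\mathbb R_+;L^2),\qquad\sqrt\rho\,\dot u,\ \sqrt t\,\nabla\dot u\in L^2(\mathbb R_+;L^2).$$
By [HSWZ, Lemma 2.2], $\int_{B_L}\rho(t)\ge c>0$ on $[0,T]$ for large $L$. Poincaré's inequality then gives
$$\|f\|_{H^1(B_L)}\le C(\|\sqrt\rho f\|_{L^2}+\|\nabla f\|_{L^2}). \tag{12}$$
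Thus (9) holds on every ball, and Lemma 10 applies.

Now let $\rho_0$ have compact support and let $\int\rho_0u_0=0$. By [FLW, Theorem 1.3], $u\in L^1(\mathbb R_+;L^\infty)$, the flow is uniformly bi-Lipschitz, and
$$\|u\|_{L^\infty}+\|\nabla u\|_{H^1}+\|\nabla\pi\|_{L^2}\le Ce^{-ct}\qquad(t\ge1).$$
The mass and the trajectories from $O$ therefore stay in a fixed ball, and (12) holds uniformly in time.

On $(n,n+1)$, $n\ge1$, the first two norms in (9) decay exponentially in $n$, while $\dot u$ stays bounded in $L^2(H^1_{\rm loc})$. By (10) and the Stokes estimate, the local norms $\|\rho\dot u\|_{L^r(L^p)}$ and $\|u\|_{L^r(W^{2,p})}$ decay exponentially. In particular, the flow is bounded in $W^{2,p}(O)$ for all time. By (11), the $H^{1/2,r}(W^{1,p})$ norm of $v$ on $(n,n+1)$ also decays exponentially. Summing with (T1) and (T2) gives (2) for $T=\infty$.

*(b)* We may assume $s<1$. By [PZZ, Theorem 1.1], on bounded time intervals,
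$$u,\ t^{\frac{1-s}2}\nabla u,\ t^{1-\frac s2}\nabla^2u\in L^\infty(L^2),\qquad t^{\frac{1-s}2}\partial_tu,\ t^{1-\frac s2}\nabla\partial_tu\in L^2(L^2).$$
The Gagliardo–Nirenberg inequality gives
$$t^{1-\frac s2-\frac1p}\partial_tu\in L^2(L^p),\qquad\|u\cdot\nabla u\|_{L^p}\le Ct^{-\frac{1-s}2-(1-\frac s2)(1-\frac1p)}.$$
Since $s>1-2/p$, both $\partial_tu$ and $u\cdot\nabla u$ lie in $L^r(L^p)$ for $r$ near $1$. By the Stokes estimate, so does $\nabla^2u$. Hence $v\in W^{1,r}(L^p(O))\cap L^r(W^{2,p}(O))$, and (3) gives (2).

*(c)* Here $u_0\in W^{1,p}$, and $\partial_tu,\nabla^2u\in L^r(0,T;L^p)$ for $1<r<2$ by [LZ1, Proposition 4.2]. Thus $u\in L^\infty(L^p)$ and $\nabla u\in L^r(L^\infty)$, so $u\cdot\nabla u\in L^r(L^p)$. Conclude as in (b). ∎

**Proof of Theorem 1.** At each point of $\partial D$, choose a flattening chart with a side of positive density in $\{y_2>0\}$. In the first row, the trace theorem provides a chart of class $W^{m+2,p}$. In the second row, take $p=2/(1-\alpha)$. The five rows then give, respectively, (S), (H), (S) for every $m$, (G), and (G) with $\kappa=1$.

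Apply Theorems 2 and 3(a), and cover $\partial D$ by finitely many of the resulting neighborhoods. The flow is a bi-Lipschitz homeomorphism of the plane, so the boundary stays embedded. If $\rho_2=0$ and $\int_Du_0=0$, take $T=\infty$. The flow is then uniformly bi-Lipschitz, so the limiting curve is embedded as well. ∎
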